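\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title[Sprawls from local data]{Sprawls from local data and the globalization of automorphisms of Cartan geometries}
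\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erickson's sprawl is the universal Cartan geometry carrying an automorphism with prescribed local behavior. Its construction presupposes a geometry on which that automorphism is already global. We construct sprawls from local data alone, for arbitrary groups, give a necessary and sufficient condition for their existence, and prove the universal property for all geometric maps. As an application, we show that near a fixed point, every local automorphism of a real-analytic geometry of parabolic or reductive type is the restriction of a global automorphism. For smooth geometries of reductive type, we determine exactly the isotropies for which this remains true. For general models, it fails even in the holomorphic category.
\end{abstract}

\maketitle

\section{Introduction}

A symmetry of a geometric structure is often first found locally, as a transformation near a fixed point or as a vector field whose flow leaves a chart. Dynamical arguments, however, require us to iterate it indefinitely. One would therefore like to enlarge the structure until the symmetry becomes global. Universal enlargements for Lie algebra actions and partial group actions were constructed by Palais \cite{Palais}, Kamber and Michor \cite{KM}, and Abadie \cite{Abadie}, but they need not be Hausdorff.

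For Cartan geometries, Erickson \cite{Sprawl} found a Hausdorff construction. Given a global automorphism $\alpha$, an element $u_0$ of the Cartan bundle, and a connected open set $U$ containing the base points of $u_0$ and $\alpha(u_0)$, he glues copies of $U$ into a geometry called the \emph{sprawl}. His main theorem \cite[Theorem 3.12]{Sprawl} says that every embedding of the geometry over $U$ into a geometry with an automorphism matching $\alpha$ at $u_0$ extends uniquely to an equivariant geometric map on the sprawl. The gluing is defined by labeled thin homotopies in the original manifold, so $\alpha$ must be global from the outset. A merely local automorphism is handled there only when it is modeled on a global one and the gluing is of a special form \cite[Lemma 4.3]{Sprawl}. The definition is also hard to use: Section 3.4 of \cite{Sprawl} reports an unsuccessful search for a simpler one, and the methods of \cite{Holonomy} were developed partly to avoid it.

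Our main result, Theorem \ref{main}, removes the ambient automorphism. It applies to any group and any collection of local prescriptions, gives an intrinsic necessary and sufficient condition for the sprawl to exist, and establishes the universal property for geometric maps that need not be embeddings. In Erickson's setting, it also yields a definition of his sprawl that involves only connected components of overlaps (Proposition \ref{components}).

This leaves the question of whether the condition always holds on a small neighborhood of a fixed point. Equivalently, is every local automorphism the restriction of a global one there? We prove the following.
\begin{itemize}
\item For real-analytic geometries of reductive or parabolic type, the answer is yes, with no assumption on the curvature or the isotropy (Theorems \ref{reductive} and \ref{parabolic}).
\item For smooth geometries of reductive type, the answer is yes for all automorphisms with a given isotropy if and only if their derivative at the fixed point has no Jordan block of size at least three with an eigenvalue of modulus one (Theorem \ref{smooth}). In particular, it is no for smooth Lorentzian metrics.
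\item For general models, the answer is no even for holomorphic geometries (Theorem \ref{holomorphic}).
\end{itemize}
Thus, neither analyticity nor the restriction on the model can be dropped from the first statement. We do not classify all models for which it holds, nor do we decide the smooth case for isotropies that preserve no complement to the isotropy subalgebra.

\section{Preliminaries}

We fix notation here, and refer to \cite{Sharpe} and \cite{CS} for background. Manifolds are Hausdorff and may have any number of components, each second countable. Paths are piecewise smooth.

\begin{definition}
A \emph{model} is a pair $(G,H)$ consisting of a Lie group and a closed subgroup. It is \emph{reductive} if $\fh$ has an $\Ad_H$-invariant complement in $\fg$, and \emph{parabolic} if $\fg$ is semisimple and $\fh$ is a parabolic subalgebra.
\end{definition}

\begin{definition}
A \emph{Cartan geometry of type $(G,H)$} is a principal $H$-bundle $\pi:\sG\to M$ with a $\fg$-valued 1-form $\omega$ that is an isomorphism on each tangent space, is $H$-equivariant, and reproduces the generators of the $H$-action. Its \emph{curvature} is $\Omega=\mathrm{d}\omega+\frac12[\omega,\omega]$. A \emph{geometric map} is an $H$-equivariant smooth map that pulls one Cartan connection back to the other.
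\end{definition}

We write $\pi$ for every bundle projection, and use the same symbol for a geometric map and the local diffeomorphism it induces on the base. If $s$ is a local section and $\theta=s^*\omega$, then in the trivialization $(y,k)\mapsto s(y)k$,
\begin{equation}\label{gauge}
\omega=\Ad_{k^{-1}}\theta+\omega_H,
\end{equation}
where $\omega_H$ is the Maurer--Cartan form. Conversely, \eqref{gauge} defines a Cartan connection whenever $\theta$ is pointwise an isomorphism modulo $\fh$.

Two paths $c$ and $c'$, possibly in different geometries, have the \emph{same development} if the connections take the same values on $\dot c(t)$ and $\dot c'(t)$ for all $t$. Geometric maps preserve development. By uniqueness for ordinary differential equations, two paths in one geometry with the same development and starting point coincide.

For $Y\in\fg$, let $\tilde Y=\omega^{-1}(Y)$, and let $\exp_u(Y)$ be the image of $u$ under the time-one flow of $\tilde Y$, where defined. The map $\exp_u$ is a local diffeomorphism at $0$, and it is analytic if $\omega$ is. If a geometric map $\varphi$ satisfies $\varphi(u)=uh$, then for small $Y$, and whenever $\varphi$ is global and both sides are defined,
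\begin{equation}\label{expformula}
\varphi(\exp_u Y)=\exp_u(\Ad_hY)\,h.
\end{equation}

\section{Sprawls from local data}

We first say what it means to prescribe the local behavior of a group. We then make the identifications that such a prescription forces, and determine when the resulting quotient is a Cartan geometry.

\subsection{The set-up}

\begin{definition}
A \emph{local datum} consists of a Cartan geometry $(\sU,\omega)$ over a manifold $U$, an abstract group $\Gamma$, and a subset $R\subseteq\Gamma\times\sU\times\sU$. A \emph{realization} of it is a Cartan geometry $\sQ$ of the same type, with an action of $\Gamma$ by automorphisms and a geometric map $\psi:\sU\to\sQ$ such that
\[\gamma\cdot\psi(u)=\psi(u')\quad\text{for all }(\gamma,u,u')\in R.\]
\end{definition}

In \cite{Sprawl}, the datum is $\sU=\pi^{-1}(U)$, $\Gamma=\Z$, and $R=\{(1,u_0,\alpha(u_0))\}$, and the inclusion of $\sU$ into the ambient geometry is a realization given in advance.

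Infinitesimal symmetries fit into the same scheme. Given a connected Lie group $K$ and a linear map $Y\mapsto Y^\dagger$ from its Lie algebra to the infinitesimal automorphisms of $\sU$, take $\Gamma=K$, and let $R$ consist of the triples $(\exp Y,u,u')$ in which $u'$ is the image of $u$ under the time-one flow of $Y^\dagger$.

\subsection{The definition of the sprawl}

Give $\Gamma$ the discrete topology. Then $\sX=\Gamma\times\sU$ is a Cartan geometry over $X=\Gamma\times U$, on which $\Gamma$ acts by left multiplication. As Erickson observes \cite[Section 3.1]{Sprawl}, identifications propagate along paths with the same development. We take this as the definition.

\begin{definition}
Let $\sim$ be the smallest equivalence relation on $\sX$ such that:
\begin{enumerate}
\item[(S1)] $(\gamma'\gamma,u)\sim(\gamma',u')$ for all $(\gamma,u,u')\in R$ and $\gamma'\in\Gamma$;
\item[(S2)] if $a\sim b$, then $ak\sim bk$ for all $k\in H$;
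\item[(S3)] if the paths $c$ and $c'$ have the same development and $c(0)\sim c'(0)$, then $c(1)\sim c'(1)$.
\end{enumerate}
Write $\approx$ for the induced equivalence relation on $X$, so that $\pi(a)\approx\pi(b)$ if and only if $a\sim bk$ for some $k\in H$.
\end{definition}

Every $\Gamma$-translate of $\sim$ satisfies the same three conditions, so $\sim$ is $\Gamma$-invariant by minimality.

\begin{definition}
The datum is \emph{separated} if the following hold.
\begin{enumerate}
\item[(L)] Each point of $X$ has a neighborhood $O$ such that distinct elements of $\pi^{-1}(O)$ are inequivalent.
\item[(C)] The relation $\approx$ is closed in $X\times X$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{localiso}
Assume \textup{(L)}. If $a\sim b$, then there is a geometric embedding $f$, defined over a neighborhood of $\pi(a)$, with $f(a)=b$ and $f(u)\sim u$ for all $u$ in its domain.
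\end{lemma}

\begin{proof}
Choose a neighborhood $O$ of $\pi(b)$ as in (L). On a small neighborhood $\mathscr{N}$ of $a$, the map $f=\exp_b\circ\exp_a^{-1}$ takes values over $O$, and $f(u)\sim u$ by (S3). For $u\in\mathscr{N}$, $Y\in\fg$, and small $t$, the elements $f(\exp_u tY)$ and $\exp_{f(u)}tY$ lie over $O$ and are both equivalent to $\exp_u tY$. They are therefore equal, and differentiating gives $f^*\omega=\omega$.

In the same way, (S2) gives $f(uk)=f(u)k$ whenever $u,uk\in\mathscr{N}$. Hence, $f$ extends to an equivariant map on $\mathscr{N}H$, which is geometric by the equivariance of $\omega$. It is injective over a smaller neighborhood of $\pi(a)$.
\end{proof}

\begin{proposition}\label{quotient}
If the datum is separated, then $\sF=\sX/{\sim}$ is a Cartan geometry over $X/{\approx}$ for which the quotient map $\sX\to\sF$ is geometric. It is analytic if $\sU$ is.
\end{proposition}

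\begin{proof}
By Lemma \ref{localiso}, the quotient map $X\to X/{\approx}$ is open, so (C) makes $X/{\approx}$ Hausdorff. If $O$ is an open set as in (L), then $O$ maps homeomorphically onto an open subset of $X/{\approx}$, and $\pi^{-1}(O)$ maps bijectively onto the part of $\sF$ above it. The transition maps between these charts are locally the maps $f$ of Lemma \ref{localiso}. They are geometric, and analytic when $\omega$ is, so the bundle structure and the connection descend.

Finally, the connection and an inner product on $\fg$ give a Riemannian metric on $\sF$. Each component of $\sF$ is therefore second countable, and so is its image in $X/{\approx}$, which is a component of the base.
\end{proof}

\begin{definition}
The \emph{sprawl} of a separated datum is the geometry $\sF$, with the induced action of $\Gamma$ and the geometric map $\iota:\sU\to\sF$ sending $u$ to the class of $(e,u)$.
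\end{definition}

By (S1), the sprawl is a realization. It is locally isomorphic to $\sU$, so it inherits every local curvature condition, including regularity and normality.

\subsection{The universal property}

Given a realization $\psi:\sU\to\sQ$, define a geometric map $\Psi:\sX\to\sQ$ by $\Psi(\gamma,u)=\gamma\cdot\psi(u)$, and set
\[\Sigma=\{(x,y)\in X\times X:\Psi(x)=\Psi(y)\}.\]
Since $\Psi$ induces a local diffeomorphism into a Hausdorff manifold, $\Sigma$ is a closed submanifold of $X\times X$.

\begin{lemma}\label{necessity}
If $a\sim b$, then $\Psi(a)=\Psi(b)$. Moreover, $\approx$ is a union of connected components of $\Sigma$.
\end{lemma}

\begin{proof}
The relation $\Psi(a)=\Psi(b)$ satisfies (S1)--(S3), so it contains $\sim$. Now let $(x_t,y_t)$ be a path in $\Sigma$ with $x_0\approx y_0$, and choose $a\sim b$ over $x_0$ and $y_0$. Lift $x_t$ to a path $c$ starting at $a$, and let $c'(t)$ be the unique element over $y_t$ with $\Psi(c'(t))=\Psi(c(t))$. Then $c'$ is a path starting at $b$ with the same development as $c$, so $x_1\approx y_1$ by (S3).
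\end{proof}

\begin{theorem}\label{main}
A local datum has a realization if and only if it is separated. In that case, for every realization $\psi:\sU\to\sQ$ there is a unique $\Gamma$-equivariant geometric map $\hat\psi:\sF\to\sQ$ with $\hat\psi\circ\iota=\psi$. In particular, $\iota$ is an embedding if and only if some realization is an embedding. When $H$ is compact, condition \textup{(C)} follows from \textup{(L)}.
\end{theorem}

\begin{proof}
A separated datum is realized by its sprawl. Conversely, let $\psi$ be a realization. Since $\Psi$ is injective over small open subsets of $X$, the first part of Lemma \ref{necessity} gives (L). The second part shows that $\approx$ is closed in $\Sigma$, which gives (C). The lemma also shows that $\Psi$ descends to a map $\hat\psi$ on $\sF$, which is geometric by Proposition \ref{quotient}. It is unique because $\sF=\Gamma\cdot\iota(\sU)$.

Suppose that $H$ is compact and (L) holds. Let $a_j\sim b_j$, with $\pi(a_j)\to x$ and $\pi(b_j)\to y$. After passing to a subsequence, $a_j\to a$ and $b_j\to b$. Write $a=\exp_{a_j}(Y_j)$ with $Y_j\to0$. By (S3), the elements $\exp_{b_j}(Y_j)$ are all equivalent to $a$, and they converge to $b$. By (L), they are eventually equal to one another, and hence to $b$. Thus, $x\approx y$.
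\end{proof}

For the datum associated to a Lie group $K$, the action on $\sF$ is automatically smooth. Indeed, near $\{e\}\times\iota(\sU)$ it is given by the flows of the fields $Y^\dagger$, and translating by elements of $K$ gives smoothness everywhere. Theorem \ref{main} therefore also decides when infinitesimal automorphisms can be integrated to a Hausdorff $K$-geometry, and provides the universal one.

\subsection{A remark on computing sprawls}

Once one realization is known, the sprawl can be found without referring to the connection.

\begin{proposition}\label{components}
For any realization, $\approx$ is the smallest equivalence relation on $X$ that is a union of components of $\Sigma$ and contains the projections of the pairs in \textup{(S1)}. Moreover, $a\sim b$ if and only if $\pi(a)\approx\pi(b)$ and $\Psi(a)=\Psi(b)$.
\end{proposition}

\begin{proof}
By Lemma \ref{necessity}, $\approx$ is such a relation. If $\approx'$ is another, declare $a\sim'b$ when $\pi(a)\approx'\pi(b)$ and $\Psi(a)=\Psi(b)$. This relation satisfies (S1) and (S2). It also satisfies (S3), since two paths as in (S3) have the same image under $\Psi$ and so project to a path in $\Sigma$. Thus, $\sim'$ contains $\sim$, and $\approx'$ contains $\approx$. For the last statement, if $a\sim bk$ and $\Psi(a)=\Psi(b)$, then $\Psi(b)k=\Psi(b)$, so $k=e$.
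\end{proof}

In the setting of \cite{Sprawl}, put $U_i=\alpha^i(U)$, so that $\Sigma$ is the disjoint union of the overlaps $U_i\cap U_j$. The proposition gives the following rule. Mark each $U_i\cap U_i$, and mark the component of $U_i\cap U_{i+1}$ containing $\alpha^{i+1}(\pi(u_0))$. Whenever marked components of $U_i\cap U_j$ and $U_j\cap U_k$ share a point, mark the component of $U_i\cap U_k$ containing it. Then glue the copies of the $U_i$ along all marked components.

The result is Erickson's sprawl. His geometry is a realization, so it receives an equivariant map from $\sF$. Our $\iota$ is an embedding in this case, so \cite[Theorem 3.12]{Sprawl} gives a map in the other direction, and the two are inverse by uniqueness. Nothing else in this paper depends on that theorem.

\section{Applications at fixed points}

Let $(\sG,\omega)$ be a Cartan geometry, let $u_0\in\sG$, and let $x=\pi(u_0)$. By a \emph{local automorphism with isotropy $h\in H$}, we mean a geometric embedding $\alpha$ into $\sG$, defined over a neighborhood of $x$, with $\alpha(u_0)=u_0h$.

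\begin{definition}
We call $\alpha$ \emph{globalizable} if, for some neighborhood $U$ of $x$, the datum on $\pi^{-1}(U)$ with $\Gamma=\Z$ and $R=\{(1,u_0,u_0h)\}$ has a realization.
\end{definition}

After shrinking $U$, the realization $\psi$ is an embedding. If $\varphi$ is the automorphism by which $1\in\Z$ acts, then $\varphi\circ\psi=\psi\circ\alpha$ near $x$, so $\alpha$ is the restriction of a global automorphism. By Theorem \ref{main}, the sprawl then exists for every sufficiently small neighborhood of $x$. The corresponding question at a point that is not fixed is trivial, since disjoint copies of a small neighborhood suffice.

\subsection{Isotropies with an invariant complement}

Suppose that a subgroup $\Gamma\leq H$ preserves a complement $\fm$ to $\fh$. We fix a Euclidean norm on $\fm$ and write $\gamma v$ for $\Ad_\gamma v$. Balls in $\fm$ are open and centered at $0$. For a small ball $B$, the map $(v,k)\mapsto\exp_{u_0}(v)k$ identifies the geometry over a neighborhood of $x$ with $B\times H$. The connection is given by \eqref{gauge}, where $\theta=(\exp_{u_0}|_B)^*\omega$ satisfies
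\begin{equation}\label{radial}
\theta_v(v)=v.
\end{equation}
Conversely, a $\fg$-valued 1-form near $0\in\fm$ satisfying \eqref{radial} equals the inclusion $\fm\to\fg$ at $0$. It therefore defines a Cartan geometry over a small ball, in which $\exp_{(0,e)}(v)=(v,e)$.

Put $\gamma_*\theta=\Ad_\gamma\circ(\gamma^{-1})^*\theta$. The map $(v,k)\mapsto(\gamma v,\gamma k)$ preserves $\omega$ over $v$ exactly when $\gamma_*\theta=\theta$ at $\gamma v$. By \eqref{expformula}, a local automorphism with isotropy $\gamma$ exists if and only if $\gamma_*\theta=\theta$ near $0$, and it is then given by this map.

\begin{proposition}\label{criterion}
The datum on $B\times H$ with $R=\{(\gamma,u_0,u_0\gamma):\gamma\in\Gamma\}$ has a realization if and only if $\gamma_*\theta=\theta$ on $B\cap\gamma B$ for every $\gamma\in\Gamma$.
\end{proposition}

\begin{proof}
In a realization, \eqref{expformula} gives $\gamma\cdot\psi(v,e)=\psi(\gamma v,\gamma)$ whenever $v$ and $\gamma v$ lie in $B$. Pulling back the connection gives the stated identity. Conversely, if the identity holds, then the forms $\gamma_*\theta$ on the sets $\gamma B$ agree on overlaps. They define an invariant Cartan connection on $\big(\bigcup_\gamma\gamma B\big)\times H$, which is a realization.
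\end{proof}

\begin{theorem}\label{reductive}
A local automorphism of an analytic Cartan geometry is globalizable if its isotropy preserves a complement to $\fh$. For a reductive model, the group of all germs of automorphisms fixing $x$ can be globalized simultaneously.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the group generated by the isotropies in question. For each $\gamma\in\Gamma$, the analytic forms $\theta$ and $\gamma_*\theta$ agree near $0$, hence on the convex set $B\cap\gamma B$. Apply Proposition \ref{criterion}.
\end{proof}

\subsection{Analytic parabolic geometries}

Now let $(G,P)$ be parabolic, let $\omega$ be analytic, and let $\alpha$ have isotropy $h\in P$. In general, $h$ preserves no complement to $\fp$; higher-order fixed points are the basic example. We will show that the geometry descends to a larger parabolic subgroup for which an invariant complement does exist.

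The use of nonlinear isotropy to force curvature to vanish goes back to Nagano and Ochiai \cite{NO}. It was developed using $\mathfrak{sl}_2$-triples by \v{C}ap and Melnick \cite{CM}; see also \cite{KT}. The descent is that of \v{C}ap \cite{Cap}, and our argument is an algebraic counterpart of the way rational curves force descent in the work of Biswas and McKay \cite{BM}.

By an $\mathfrak{sl}_2$-triple $(N,A,F)$, we mean that $[A,N]=2N$, $[A,F]=-2F$, and $[N,F]=A$. The Jacobson--Morozov theorem \cite[Chapter VIII, \S11]{Bourbaki} says that every nonzero nilpotent element $N$ of a real semisimple Lie algebra belongs to such a triple.

\begin{lemma}\label{triple}
Let $\fq\subseteq\fg$ be a parabolic subalgebra and $N\in\fq$ a nonzero nilpotent element. There is an $\mathfrak{sl}_2$-triple $(N_0,A,F)$ with $N_0,A\in\fq$ such that:
\begin{enumerate}
\item $N-N_0$ is a sum of elements of $\fq$ of $A$-weight at least $3$;
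\item in each finite-dimensional $\fg$-module, every vector of positive $A$-weight lies in the image of $N$;
\item if $F\in\fq$, then $\fq$ has an $\ad_N$-invariant complement in $\fg$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a triple $(N,A',F')$, and grade $\fg$ by the eigenvalues of $\ad_{A'}$. With respect to the Killing form,
\[(\fq+\fg_{>0})^\perp=\fq^\perp\cap\fg_{\geq0},\]
and $\fq^\perp$ is the nilradical of $\fq$. For $Y$ in this intersection, $\ad_Y$ is nilpotent and preserves the filtration by the subspaces $\fg_{\geq j}$. Since $\ad_{A'}$ is scalar on each graded quotient, $\mathrm{tr}(\ad_{A'}\ad_Y)=0$. Thus, $A'\in\fq+\fg_{>0}$, and we may choose $A\in\fq\cap(A'+\fg_{>0})$.

Because $\ad_{A'}$ is invertible on $\fg_{>0}$, we can solve degree by degree for $g\in\exp(\fg_{>0})$ with $A=\Ad_gA'$. Put $N_0=\Ad_gN$ and $F=\Ad_gF'$. In any finite-dimensional module, $g$ preserves the decreasing filtration by $A'$-weights and acts trivially on its graded quotients. Hence, $A$ and $A'$ define the same filtration. This gives (2), since $N$ maps onto the positive $A'$-weight spaces. It also shows that $N-N_0$ has weights at least $3$. Since $A\in\fq$, all $A$-weight components of $N$ lie in $\fq$. This gives $N_0\in\fq$ and (1).

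If $F\in\fq$, then $\fq$ is a module for the triple, so its $A$-weight spaces satisfy $[N_0,\fq_j]=\fq_{j+2}$ for $j\geq1$. Successive conjugations by elements of $\exp(\fq_j)$ therefore carry $N$ to $N_0$ while preserving $\fq$. By complete reducibility, $N_0$ preserves a complement to $\fq$, so $N$ does too.
\end{proof}

Fix a connected open neighborhood $\mathscr{O}$ of $u_0$ in $\sG$, write $\kappa(Y,Y')=\Omega(\tilde Y,\tilde Y')$, and set
\[\fq=\{Z\in\fg:\kappa(Z,\cdot)=0\text{ on }\mathscr{O}\}\supseteq\fp.\]
For $Z\in\fq$, Cartan's formula gives, on $\mathscr{O}$,
\begin{equation}\label{lie}
\mathcal{L}_{\tilde Z}\omega=-[Z,\omega],\qquad \mathcal{L}_{\tilde Z}\Omega=-[Z,\Omega],\qquad [\tilde Z,\tilde Y]=\widetilde{[Z,Y]}
\end{equation}
for all $Y\in\fg$; the last two identities follow from the first. Define a linear map $D$ from $\bigoplus_{k\geq0}\fg^{\otimes(k+2)}\otimes\fg^*$ to functions by
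\[D(Y_1\otimes\cdots\otimes Y_k\otimes Y\otimes Y'\otimes\nu)=\tilde Y_1\cdots\tilde Y_k\,\nu(\kappa(Y,Y')).\]
By \eqref{lie}, on $\mathscr{O}$ we have
\begin{equation}\label{Dequiv}
\tilde Z\,D(b)=D(Zb)\quad\text{for }Z\in\fq.
\end{equation}
Taking $k=0$ and $Y\in\fq$ shows that $\fq$ is a subalgebra. It contains $\fp$, so it is parabolic.

\begin{proposition}\label{complement}
The map $\Ad_h$ preserves both $\fq$ and a complement to $\fq$ in $\fg$.
\end{proposition}

\begin{proof}
Each function $D(b)$ is $\alpha$-invariant, so
\[D(b)(u_0)=D(b)(u_0h)=D(hb)(u_0).\]
By analyticity, $Y\in\fq$ if and only if $D(b)(u_0)=0$ for all $b$ with $Y$ in the first argument of $\kappa$. Thus, $\Ad_h$ preserves $\fq$.

Write the Jordan decomposition of $\Ad_h$ as $\sigma\exp(\ad_N)$, where $\sigma$ is a semisimple automorphism and $N\in\fg$ is nilpotent and fixed by $\sigma$. Both factors preserve $\fq$, which is its own normalizer, so $N\in\fq$. A functional on a tensor space that is fixed by $\Ad_h$ is fixed by its unipotent part. With \eqref{Dequiv}, this gives
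\begin{equation}\label{kill}
\big(\tilde N\,D(b)\big)(u_0)=D(Nb)(u_0)=0\quad\text{for all }b.
\end{equation}

We claim that $\ad_N$ preserves a complement to $\fq$. We may assume $N\neq0$ and take $(N_0,A,F)$ from Lemma \ref{triple}; it suffices to prove that $F\in\fq$. Since $N_0,A\in\fq$, the vector fields $\tilde N_0,\tilde A,\tilde F$ satisfy the $\mathfrak{sl}_2$ relations on $\mathscr{O}$, by \eqref{lie}.

For $a\in\bigoplus_k\fg^{\otimes(k+1)}\otimes\fg^*$, let $\Phi_0(a)$ be the function on $\mathscr{O}$ obtained by inserting $F$ as the first argument of $\kappa$:
\[\Phi_0(Y_1\otimes\cdots\otimes Y_k\otimes Y'\otimes\nu)=\tilde Y_1\cdots\tilde Y_k\,\nu(\kappa(F,Y')).\]
The image $\mathcal{M}$ of $\Phi_0$ is stable under every $\tilde Y$. Define maps with values in $\mathcal{M}$ by
\[\Phi_{j+1}(a)=\tilde F\,\Phi_j(a)-\Phi_j(Fa).\]
Then, with $\Phi_{-1}=0$,
\begin{align}
\tilde A\,\Phi_j(a)&=\Phi_j(Aa)-(2j+2)\Phi_j(a),\label{Arel}\\
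\tilde N_0\Phi_j(a)&=\Phi_j(N_0a)-j(j+1)\Phi_{j-1}(a).\label{Nrel}
\end{align}
For $j=0$, these follow from \eqref{Dequiv}, because $[A,F]=-2F$ and $[N_0,F]\in\fq$. The inductive step for \eqref{Arel} uses $[\tilde A,\tilde F]=-2\tilde F$. For \eqref{Nrel}, it is
\begin{align*}
\tilde N_0\Phi_{j+1}(a)&=\tilde A\Phi_j(a)+\tilde F\tilde N_0\Phi_j(a)-\tilde N_0\Phi_j(Fa)\\
&=\Phi_{j+1}(N_0a)-\big(2j+2+j(j+1)\big)\Phi_j(a).
\end{align*}
By \eqref{Nrel}, $\Phi_0(a)$ is congruent modulo $\tilde N_0\mathcal{M}$ to a multiple of $\Phi_j(N_0^ja)$ for every $j$. This vanishes for large $j$, so $\mathcal{M}=\tilde N_0\mathcal{M}$.

By \eqref{Arel}, $\mathcal{M}$ is the direct sum of the eigenspaces $\mathcal{M}_w$ of $\tilde A$, with $w\in\Z$. If $Y$ has $A$-weight $i$, then $\tilde Y\mathcal{M}_w\subseteq\mathcal{M}_{w+i}$. In particular, $\mathcal{M}_w=\tilde N_0\mathcal{M}_{w-2}$. We show by downward induction on $w$ that every $f\in\mathcal{M}_w$ vanishes at $u_0$. If $w\geq1$, then $f=D(b)$ with $b$ of weight $w$, so this follows from Lemma \ref{triple}(2) and \eqref{kill}. Otherwise, write $f=\tilde N_0f'$ with $f'\in\mathcal{M}_{w-2}$, and put $Z=N-N_0$. Then
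\[f(u_0)=(\tilde Nf')(u_0)-(\tilde Zf')(u_0).\]
The first term vanishes by \eqref{kill}. The second vanishes by induction, since $\tilde Zf'$ has weights at least $w+1$. Thus, $\kappa(F,\cdot)$ vanishes to infinite order at $u_0$. By analyticity, $F\in\fq$, which proves the claim.

Finally, consider the space of linear maps $\fg\to\fq$ that commute with $\ad_N$ and restrict to a scalar on $\fq$. By the claim, this scalar is a nonzero linear functional on the space. Conjugation by $\sigma$ acts semisimply on the space and preserves the functional, so it fixes a map with scalar $1$. The kernel of that map is an $\Ad_h$-invariant complement to $\fq$.
\end{proof}

\begin{theorem}\label{parabolic}
Every local automorphism with a fixed point of a real-analytic Cartan geometry of parabolic type is globalizable.
\end{theorem}

\begin{proof}
Let $Q$ be the normalizer of $\fq$ in $G$. It is closed, has Lie algebra $\fq$, and contains $h$. Let $\fm$ be the complement from Proposition \ref{complement}, and put $\theta=(\exp_{u_0}|_B)^*\omega$ for a small ball $B\subseteq\fm$. This analytic form satisfies \eqref{radial}, and $h_*\theta=\theta$ near $0$ by \eqref{expformula}. Therefore,
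\[\upsilon=\Ad_{k^{-1}}\theta+\omega_Q\]
is an analytic Cartan connection of type $(G,Q)$ on $B\times Q$, admitting a local automorphism with isotropy $h$ at $u_1=(0,e)$. By Theorem \ref{reductive} and its proof, $B\times Q$ embeds in a geometry $(\sQ,\upsilon)$ of type $(G,Q)$ with an automorphism $\varphi$ such that $\varphi(u_1)=u_1h$.

For small $v\in\fm$ and $Z\in\fq$, define
\[\Theta(v,\exp Z)=\exp_{\exp_{u_0}(v)}(Z).\]
By \eqref{lie}, the time-$t$ flow of $\tilde Z$ pulls $\omega$ back to $\Ad_{\exp(-tZ)}\omega$. Hence, $\Theta^*\omega$ equals $\Ad_{\exp(-Z)}\theta$ on vectors tangent to $B$. On a variation $Z'$ of $Z$, it equals $\int_0^1\Ad_{\exp(-tZ)}Z'\,\mathrm{d}t$, which is the usual formula for $\exp^*\omega_Q$. Thus, $\Theta^*\omega=\upsilon$, and $\Theta$ is a diffeomorphism between neighborhoods of $u_1$ and $u_0$.

It remains to return to type $(G,P)$. The group $P'=P\cap Q$ is open in $P$ and contains $h$, and $\upsilon$ is a Cartan connection on $\sQ\to\sQ/P'$. Both $\upsilon$ and $\varphi$ extend equivariantly to $\sQ\times_{P'}P$. For a small local section $s$ of $\sG$ through $u_0$, the formula
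\[\psi(s(y)k)=\Theta^{-1}(s(y))\,k\qquad(k\in P)\]
defines a map into $\sQ\times_{P'}P$, which is geometric by \eqref{gauge}. Since $\varphi(\psi(u_0))=\psi(u_0h)$, it is a realization.
\end{proof}

When $\fp$ is a maximal subalgebra, as for projective structures and for conformal structures in dimension at least three, $\fq$ is either $\fp$ or $\fg$. Proposition \ref{complement} then says that either the geometry is flat near $x$, or $\alpha$ is linear in suitable exponential coordinates. For analytic conformal vector fields in Lorentzian signature, the corresponding alternative is a theorem of Frances and Melnick \cite{FM}.

\subsection{Smooth geometries}

Without analyticity, the deciding issue is whether an orbit can start near the fixed point, travel far away, and come back.

\begin{theorem}\label{smooth}
Suppose that $h\in H$ preserves a complement $\fm$ to $\fh$, and let $L=\Ad_h|_\fm$. The following are equivalent.
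\begin{enumerate}
\item Every local automorphism with isotropy $h$ of a smooth Cartan geometry of type $(G,H)$ is globalizable.
\item Every complex Jordan block of $L$ whose eigenvalue has modulus one has size at most two.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2). There is a constant $C\geq1$ such that
\[|L^iv|\leq C\max(|v|,|L^nv|)\quad\text{for }0\leq i\leq n.\]
It suffices to check this on each complex Jordan block, with eigenvalue $\lambda$. If $|\lambda|<1$, the positive powers of the block are bounded, and if $|\lambda|>1$, its negative powers are bounded. If $|\lambda|=1$, then $\lambda^{-i}L^iv$ is affine in $i$, so its norm is convex in $i$.

Suppose that $h_*\theta=\theta$ on the ball of radius $r$, and let $B$ have radius $r/C$. If $v,L^nv\in B$ with $n>0$, then all intermediate iterates lie in the first ball, so $h^n_*\theta=\theta$ at $L^nv$. The identity for $-n$ follows by applying $h_*^{-n}$. Proposition \ref{criterion} now gives (1).

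Suppose that (2) fails. Then $\fm$ has an invariant real subspace, isomorphic to $\R^3$ or $\C^3$, on which $L=\lambda e^J$ with $|\lambda|=1$ and $J(c_1,c_2,c_3)=(c_2,c_3,0)$. Choose the norm to be the standard one on this subspace. For $j\geq1$, put $v_j=(1,0,-2/j^2)$, so that
\[L^iv_j=\lambda^i\left(1-\frac{i^2}{j^2},\,-\frac{2i}{j^2},\,-\frac{2}{j^2}\right).\]
These points are distinct for distinct pairs $(i,j)$. The points $a_j=L^{-j}v_j$ and $b_j=L^jv_j$ tend to $0$, whereas $v_j$ and $L^{-2j}v_j$ have norm at least $1$. The set $S=\{0\}\cup\{a_j,b_j:j\geq1\}$ is compact, and each $a_j$ is isolated in it.

Choose independent linear forms $\ell_j,\ell_j'$ on $\fm$ with $\ell_j(a_j)\neq0$. The form $\mu_j=\ell_j\,\mathrm{d}\ell_j'-\ell_j'\,\mathrm{d}\ell_j$ is nonzero at $a_j$ and annihilates the radial vector field. Fix $0\neq Y\in\fg$ and a bump function $\chi_j$ with $\chi_j(a_j)=1$, and set
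\[\eta_j=\sum_{i=-j}^{j-1}h^i_*(\chi_j\mu_j\otimes Y).\]
If the support of $\chi_j$ is small enough, then $\eta_j$ is nonzero at $a_j$ and zero at every other point of $S$. Moreover, $h_*\eta_j-\eta_j$ telescopes to a form supported near $v_j$ and $L^{-2j}v_j$, so we can arrange that it vanishes on the ball of radius $1/2$.

Take $\varepsilon_j>0$ with $\|\varepsilon_j\eta_j\|_{C^j}\leq2^{-j}$, and let
\[\theta=\mathrm{d}v+\sum_j\varepsilon_j\eta_j,\]
where $\mathrm{d}v$ is the constant form given by the inclusion $\fm\to\fg$. This smooth form satisfies \eqref{radial}, and $h_*\theta=\theta$ near $0$. It therefore defines a geometry with a local automorphism of isotropy $h$. However, $h_*^{2j}\theta\neq\theta$ at $b_j=L^{2j}a_j$, and every ball contains both $a_j$ and $b_j$ for large $j$. By Proposition \ref{criterion}, this automorphism is not globalizable.
\end{proof}

The theorem applies to parabolic models when $h$ lies in a Levi factor, so analyticity cannot be omitted from Theorem \ref{parabolic} as stated. We do not claim that those examples are normal. For metrics, the construction can be carried out directly.

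\begin{corollary}
In each dimension $m\geq3$, there is a germ of a smooth Lorentzian metric with a local isometry, fixing the base point, that is not the germ of a global isometry of any Lorentzian manifold.
\end{corollary}

\begin{proof}
Let $L$ be a null rotation of the Minkowski metric $g^0$ on $\R^m$, so that $L$ is unipotent with a Jordan block of size three. With the choices made above, and with $\varepsilon_j$ decreasing rapidly enough, set
\[g=g^0+\sum_j\varepsilon_j\sum_{i=-j}^{j-1}L^i_*(\chi_j\,\mu_j\otimes\mu_j).\]
Near $0$, this is a smooth Lorentzian metric preserved by $L$. We have $g_{ab}v^b=g^0_{ab}v^b$. Differentiating and contracting with $v$ gives $\partial_cg_{ab}v^bv^c=0$ and $\partial_cg_{ab}v^av^b=0$, so the lines $t\mapsto tv$ are geodesics.

Suppose that $\psi$ is an isometric embedding of a ball $B$, and $\varphi$ is a global isometry with $\varphi\circ\psi=\psi\circ L$ near $0$. Following geodesics from $0$ gives $\varphi^n\circ\psi=\psi\circ L^n$ on $B\cap L^{-n}B$, so $L^n$ preserves $g$ there. This fails at $a_j$ for $n=2j$ and large $j$.
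\end{proof}

\subsection{A holomorphic automorphism that cannot be globalized}

In our last example, the analytic continuation of a high iterate is multivalued on arbitrarily small neighborhoods of the fixed point. The use of two incommensurable periods is borrowed from the examples of Almeida and Molino \cite{AM} and Kowalski \cite{Kowalski}. Here, both periods must be detected by a single automorphism.

\begin{theorem}\label{holomorphic}
There is a holomorphic Cartan geometry of complex dimension $14$, modeled on a connected homogeneous space with effective action, that has a local automorphism with a fixed point which is not globalizable, even in a smooth geometry.
\end{theorem}

\begin{proof}
Let $W=\C^4$ have basis $e_0,\dots,e_3$, and define $J$ by $Je_0=0$ and $Je_i=e_{i-1}$ for $i\geq1$. Let $S$ be the space of injective linear maps $\lambda:\C^2\to W$ whose image contains $e_0$, modulo scalars. The group
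\[G_1=\PGL_2\C\times\{T\in\GL(W):Te_0=e_0\}\]
acts transitively and effectively on $S$ by $(g,T)[\lambda]=[T\lambda g^{-1}]$. The conditions $\lambda(z,1)=e_0$ and $\lambda(1,0)=p$ give coordinates $(z,p)\in\C\times(W\setminus\C e_0)$ on a dense open subset $S^\circ$. Let $H_1$ be the stabilizer of $o=(0,e_1)$.

Consider the one-parameter subgroup $\rho_t=\left(\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right),e^{tJ}\right)$ of $G_1$. With $\zeta=1+tz$, the identity $(1,-t)=\zeta(1,0)-t(z,1)$ gives
\[\rho_t(z,p)=\big(z/\zeta,\ \zeta^2e^{tJ}p-t\zeta e_0\big).\]
Hence, $\rho_t$ fixes $o$, and
\begin{equation}\label{cocycle}
\rho_t^*(p\,\mathrm{d}z)=e^{tJ}p\,\mathrm{d}z-e_0\,\mathrm{d}\log\zeta.
\end{equation}

Our model is
\[G=G_1\times G_1\times(W\rtimes\GL(W)),\qquad H=H_1\times H_1\times\GL(W),\]
with $G/H=S\times S\times W$. Write elements of $G$ as $(g_1,g_2,w,k)$, and let $\sG$ be the part of $G$ over $S^\circ\times S^\circ\times W$. Define $\omega$ by replacing the component $k^{-1}\mathrm{d}w$ of the Maurer--Cartan form with
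\[k^{-1}\big(\mathrm{d}w-p_1\,\mathrm{d}z_1-\sqrt2\,p_2\,\mathrm{d}z_2\big).\]
The added term is horizontal and equivariant, and the change of coframe is triangular, so $\omega$ is a holomorphic Cartan connection. Put $\zeta_j=1+tz_j$. By \eqref{cocycle}, for any local branches of the logarithms, the map
\[\alpha_t(g_1,g_2,w,k)=\big(\rho_tg_1,\ \rho_tg_2,\ e^{tJ}w-(\log\zeta_1+\sqrt2\log\zeta_2)e_0,\ e^{tJ}k\big)\]
is geometric. Let $u_0$ be the identity, which lies over $x=(o,o,0)$. With the principal branches, $\alpha_1$ is a local automorphism with isotropy $h=(\rho_1,\rho_1,0,e^J)$, and $\alpha_n(u_0)=u_0h^n$.

Next, we find small loops in $S$ that remain small under $\rho_n$. For $|\zeta|=1$, let $a$ and $b$ be the solution of the nonsingular linear system
\[1+\frac a2+\frac b6=\zeta^{-1},\qquad 1+a+\frac b2=\zeta^{-2}.\]
They depend smoothly on $\zeta$ and vanish at $\zeta=1$. Set
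\[y_n(\zeta)=\left(\frac{\zeta-1}{n},\ e_1+\frac an e_2+\frac b{n^2}e_3\right).\]
Then $y_n(1)=o$, and
\[\rho_ny_n(\zeta)=\left(\frac{1-\zeta^{-1}}{n},\ e_1+\zeta^2\Big(\frac{a+b}{n}e_2+\frac b{n^2}e_3\Big)\right).\]
Both loops converge uniformly to $o$ as $n\to\infty$.

Suppose that $\alpha_1$ is globalizable, with an embedding $\psi$ over a neighborhood $U$ of $x$ and a global automorphism $\varphi$. We may take $U=U_1\times U_1\times U_2$, with $U_2$ a ball about $0$. Choose integers $m_1,m_2$ such that
\[w_*=-2\pi\mathrm{i}\,(m_1+\sqrt2\,m_2)e_0\]
is nonzero and lies in $U_2$. Then choose $n$ so large that $y_n$ and $\rho_ny_n$ lie in $U_1$. Lift the loop
\[\tau\mapsto\big(y_n(e^{2\pi\mathrm{i}m_1\tau}),\,y_n(e^{2\pi\mathrm{i}m_2\tau}),\,0\big),\qquad\tau\in[0,1],\]
to a path $c$ starting at $u_0$. Let $c'=\alpha_n\circ c$, with the logarithms continued along $c$. The path $c'$ has the same development as $c$ and starts at $u_0h^n$. Its $W$-coordinate is $\tau w_*$, so it stays over $U$ and ends over $(o,o,w_*)$.

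The paths $\varphi^n\circ\psi\circ c$ and $\psi\circ c'$ have the same starting point and development, so they coincide. Projecting their endpoints gives
\[\psi(o,o,w_*)=\varphi^n(\psi(x))=\psi(x),\]
which contradicts the injectivity of $\psi$.
\end{proof}

\end{document}
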